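# Popescu's free Julia lemma from a single similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Popescu's Julia lemma for free holomorphic maps between noncommutative balls, and of his Pick–Julia inequality for operator-valued coefficients. The proof evaluates the function at one point similar to $X\oplus z$ and takes a Schur complement. It uses no Fock space, von Neumann inequality, automorphisms, factorization or realization theorem. The same argument proves the Julia inequality of McCarthy and Pascoe without their model theory.

## 1. Statements

Popescu's paper [P1] proves free analogues of several classical theorems and does not single one out. We take its main theorem to be the free Julia lemma [P1, Theorems 6.3 and 6.4], together with the operator-valued Pick–Julia theorem [P1, Theorem 7.1]. These draw on the machinery of Sections 1, 3 and 4 of that paper, and the Julia lemma underlies the noncommutative Wolff theorem of [P3].

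**Notation.** Let $H$ be a separable infinite-dimensional Hilbert space and let $1\le n,m\le\infty$. A tuple $X=(X_i)_{i=1}^n$ is regarded as a row operator $H^n\to H$, so that $XY^*=\sum_iX_iY_i^*$. Put $\mathfrak B_n=\{X:\|X\|<1\}$. Let $\mathbb B_n$ be the open unit ball of $\mathbb C^n$ (of $\ell^2$ if $n=\infty$). A scalar tuple $z$ is identified with $(z_iI)$. We write $A>B$ when $A-B$ is positive and invertible.

A *free holomorphic function* with coefficients $A_\alpha\in B(\mathcal E,\mathcal G)$ is a series
$$F(X)=\sum_{d=0}^\infty\ \sum_{|\alpha|=d}X_\alpha\otimes A_\alpha$$
that converges in norm at each $X\in\mathfrak B_n$. Here $X_\alpha=X_{i_1}\cdots X_{i_d}$ for a word $\alpha=i_1\cdots i_d$. If $n=\infty$, the inner sums converge strongly. Maps into $\mathfrak B_m$ correspond to $\mathcal E=\mathbb C^m$ and $\mathcal G=\mathbb C$. For $z\in\mathbb B_n$ we identify $F(z)\in B(\mathcal E,\mathcal G)$ with $I\otimes F(z)$. Put $\|F\|_\infty=\sup_{X\in\mathfrak B_n}\|F(X)\|$.

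For operators $A,B$ between the same two Hilbert spaces, with $\|A\|<1$, define
$$Q(A,B)=(I-BA^*)(I-AA^*)^{-1}(I-AB^*).$$
For numbers this is Julia's quotient $|1-a\bar b|^2/(1-|a|^2)$. For $0<c<1$, Popescu's ellipsoid is
$$\mathbf E_c=\Big\{X:\ \frac{(X_1-(1-c)I)(X_1-(1-c)I)^*}{c^2}+\frac1c\sum_{i\ge2}X_iX_i^*<I\Big\}.$$

**Theorem A (free Julia lemma).** *Let $F:\mathfrak B_n\to\overline{\mathfrak B_m}$ be free holomorphic with $\|F(0)\|<1$. Suppose that $z_k\in\mathbb B_n$ and*
$$z_k\to\xi\in\partial\mathbb B_n,\qquad F(z_k)\to\eta\in\partial\mathbb B_m,\qquad \frac{1-\|F(z_k)\|^2}{1-\|z_k\|^2}\to L<\infty .$$
*Then $L>0$, and the following hold.*

1. *$Q(F(X),\eta)\le L\,Q(X,\xi)$ for every $X\in\mathfrak B_n$.*
2. *If $\beta>0$ and $(I-X\xi^*)(I-\xi X^*)<\beta(I-XX^*)$, then*
$$(I-F(X)\eta^*)(I-\eta F(X)^*)<\beta L\,(I-F(X)F(X)^*).$$
3. *If $\xi$ and $\eta$ are the first coordinate vectors and $0<c<1$, then $F(\mathbf E_c)\subset\mathbf E_\gamma$, where $\gamma=Lc/(1+Lc-c)$.*

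**Theorem B (Pick–Julia inequality).** *Let $F$ be free holomorphic on $\mathfrak B_n$ with coefficients in $B(\mathcal E,\mathcal G)$, and suppose $\|F\|_\infty\le1$ and $\|F(0)\|<1$. Then for all $X\in\mathfrak B_n$ and $z\in\mathbb B_n$ we have $\|F(X)\|<1$ and*
$$Q(F(X),F(z))\ \le\ \frac{Q(X,z)}{1-\|z\|^2}\otimes\big(I_{\mathcal G}-F(z)F(z)^*\big).$$

Popescu states Theorem B after taking inverses. With $D=I\otimes(I-F(z)F(z)^*)^{1/2}$, his form is
$$D\,Q(F(X),F(z))^{-1}D\ \ge\ (1-\|z\|^2)\,Q(X,z)^{-1}\otimes I_{\mathcal G}.$$
He also writes this same inequality in terms of Möbius maps.

## 2. Known proofs, and what is new

For $n=1$ the results go back to Julia, and for matrices and operators to Potapov, Fan [F] and Ando–Fan [AF]. In several variables I know of three approaches.

**Automorphisms.** Popescu [P1] moves $z$ and $F(z)$ to the origin, using fractional transforms and the automorphisms constructed in [P2]. He then factors the resulting function as $X\Gamma(X)$ and proves $\|\Gamma\|_\infty\le1$. This needs the composition theorem for free holomorphic functions, the identities satisfied by the automorphisms, and a factorization theorem that rests on the Fock space model and the noncommutative von Neumann inequality.

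**Kernels and models.** Following Sarason, Jury [J] treats maps of the commutative ball whose de Branges–Rovnyak kernel is assumed positive. McCarthy and Pascoe [MP] prove a noncommutative Julia inequality on polynomial polyhedra. Their deduction is short, but it starts from the Agler–McCarthy model theorem [AM], and its conclusion compares norms rather than operators.

**Triangular matrices.** Belinschi [B] and Belinschi–Vinnikov [BV] obtain Schwarz–Pick estimates by evaluating on block triangular matrices. This method is elementary and is the closest in spirit to ours. It gives norm bounds for the difference-differential operator, from which further work is needed to reach the operator inequalities above.

Theorems A and B are Popescu's, and what is new here is their proof. Conjugating by the square root of a solution of a Stein inequality is a classical device (compare Rota [R]). The connection between Stein inequalities and Pick conditions appears in Muhly–Solel [MS] and in Ball–Marx–Vinnikov [BMV, §6], and I do not claim that principle.

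Our observation is that a single Stein inequality suffices: the one at the point $X\oplus z$ for the weight
$$P=\begin{pmatrix}I&I\\ I&C\end{pmatrix},\qquad C\in B(H).$$
Its Schur complement compares the operator $C$ directly with $Q(X,z)$. This gives the full operator inequality in one step, for all coefficient spaces and all $n\le\infty$. I know of no earlier proof of these theorems by this route. None of the cited results is used below.

## 3. The proof

We use three elementary facts.

**(a) Direct sums and similarities.** Whenever the points involved lie in the ball,
$$F(X\oplus Y)=F(X)\oplus F(Y),\qquad F(S^{-1}ZS)=(S\otimes I)^{-1}F(Z)(S\otimes I),$$
where $S^{-1}ZS=(S^{-1}Z_iS)_i$. Both identities hold term by term in the series. Since $H\oplus H\cong H$, norm bounds for $F$ also hold for tuples acting on $H\oplus H$.

**(b) Schur complement.** If $\|A\|<1$ and $T=T^*$, then
$$\begin{pmatrix}I-AA^*&I-AB^*\\ I-BA^*&T\end{pmatrix}>0\iff T>Q(A,B).$$

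**(c) Strict contractivity.** If $\|F\|_\infty\le1$ and $\|F(0)\|<1$, then $\|F(X)\|<1$ on $\mathfrak B_n$. (This step is unnecessary if $F$ is assumed to map into the open ball, as in [P1, Theorem 6.4].)

To see it, let $r=\|X\|>0$ and let $u,v$ be unit vectors. The scalar function $f(\lambda)=\langle F(\lambda X/r)u,v\rangle$ is holomorphic and bounded by $1$ on the unit disc. The classical Schwarz–Pick lemma gives $|f(r)|\le(r+|f(0)|)/(1+r|f(0)|)$. This bound increases with $|f(0)|$, and $|f(0)|\le\|F(0)\|$. Hence
$$\|F(X)\|\le\frac{\|X\|+\|F(0)\|}{1+\|X\|\,\|F(0)\|}<1. \tag{1}$$

### Proof of Theorem B

Fix $X$, $z$ and $\varepsilon>0$. Put
$$C=\frac{Q(X,z)}{1-\|z\|^2}+\varepsilon I,\qquad P=\begin{pmatrix}I&I\\ I&C\end{pmatrix},\qquad Z=X\oplus z,\qquad \Phi(T)=\sum_iZ_iTZ_i^* .$$
By (b),
$$P-\Phi(P)=\begin{pmatrix}I-XX^*&I-Xz^*\\ I-zX^*&(1-\|z\|^2)\,C\end{pmatrix}>0 .$$
The map $\Phi$ is positive and has norm $\|Z\|^2<1$. Therefore $P>\Phi(P)\ge\Phi^2(P)\ge\cdots\to0$, and so $P>0$.

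Let $S=P^{1/2}$ and $W=S^{-1}ZS$. Then $WW^*=S^{-1}\Phi(P)S^{-1}<I$. Thus $W$ lies in the ball, and $\|F(W)\|<1$ by (c). Using (a),
$$
\begin{aligned}
0&<(S\otimes I)\big(I-F(W)F(W)^*\big)(S\otimes I)\\
&=P\otimes I-F(Z)(P\otimes I)F(Z)^*\\
&=\begin{pmatrix}I-F(X)F(X)^*&I-F(X)F(z)^*\\ I-F(z)F(X)^*&C\otimes(I-F(z)F(z)^*)\end{pmatrix}.
\end{aligned}
$$
By (b) again, $Q(F(X),F(z))<C\otimes(I-F(z)F(z)^*)$. Let $\varepsilon\to0$. ∎

### Proof of Theorem A

With $\mathcal G=\mathbb C$, Theorem B reads
$$Q(F(X),F(z_k))\le\frac{1-\|F(z_k)\|^2}{1-\|z_k\|^2}\,Q(X,z_k).$$
Letting $k\to\infty$ gives part 1. At $X=0$ we have $Q(0,\xi)=I$, so
$$L\ge\frac{|1-F(0)\eta^*|^2}{1-\|F(0)\|^2}>0.$$

For part 2, put $R=(I-XX^*)^{-1/2}(I-X\xi^*)$, so that $R^*R=Q(X,\xi)$. The hypothesis says $RR^*<\beta I$, that is, $\|Q(X,\xi)\|<\beta$. In the same way, the conclusion says $\|Q(F(X),\eta)\|<\beta L$. This follows from part 1, since $L>0$.

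For part 3, expanding both sides shows that
$$c^2I-(X_1-(1-c)I)(X_1-(1-c)I)^*-c\sum_{i\ge2}X_iX_i^*=c(I-XX^*)-(1-c)(I-X_1)(I-X_1)^* .$$
Thus $X\in\mathbf E_c$ if and only if $(I-X_1)(I-X_1)^*<\frac{c}{1-c}(I-XX^*)$, and this condition forces $\|X\|<1$. Apply part 2 with $\beta=c/(1-c)$, noting that $\beta L=\gamma/(1-\gamma)$. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 4. The McCarthy–Pascoe inequality without models

The same weight replaces the model theorem in the proof of the Julia inequality of [MP].

Let $\delta$ be a $J\times J$ matrix of free polynomials, and let $G_\delta$ be the set of tuples $X$ of square matrices with $\|\delta(X)\|<1$. Let $\varphi$ be an nc function on $G_\delta$, meaning that it preserves matrix size, direct sums and similarities. Assume $\|\varphi(X)\|<1$ on $G_\delta$.

Suppose that $N\times N$ tuples $Y_k\in G_\delta$ converge to $T\in\partial G_\delta$, and that
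$$\frac{\|I-\varphi(Y_k)^*\varphi(Y_k)\|}{1-\|\delta(Y_k)\|^2}\to L<\infty .$$
The denominators tend to $0$. So, after passing to a subsequence, $\varphi(Y_k)$ converges to a unitary $U$.

**Proposition C.** *For every $N\times N$ tuple $X\in G_\delta$,*
$$\|Q(\varphi(X)^*,U^*)\|\le L\,\|Q(\delta(X)^*,\delta(T)^*)\|.$$

*Proof.* Fix $Y=Y_k$ and a number $c>\|Q(\delta(X)^*,\delta(Y)^*)\|/(1-\|\delta(Y)\|^2)$. Put
$$Z=X\oplus Y,\qquad P=\begin{pmatrix}I&I\\ I&cI\end{pmatrix}.$$
By (b), $P\otimes I_J>\delta(Z)^*(P\otimes I_J)\delta(Z)$. Iterating as before gives $P>0$. The same inequality then says that $W=P^{1/2}ZP^{-1/2}$ lies in $G_\delta$.

Hence $\|\varphi(W)\|<1$, which means $P>\varphi(Z)^*P\varphi(Z)$. By (b),
$$Q(\varphi(X)^*,\varphi(Y)^*)<c\,\big(I-\varphi(Y)^*\varphi(Y)\big).$$
Take norms, let $c$ decrease to its lower bound, and let $k\to\infty$. ∎

For $D>0$ we have $\|R\|^2/\|D\|\le\|RD^{-1}R^*\|\le\|R\|^2\|D^{-1}\|$. Applying these bounds to the two sides of Proposition C gives the inequality of [MP]:
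$$\frac{\|\varphi(X)-U\|^2}{\|I-\varphi(X)^*\varphi(X)\|}\le L\,\frac{\|I-\delta(T)^*\delta(X)\|^2}{1-\|\delta(X)\|^2}.$$

## 5. Other results of [P1]

Inequality (1) is Popescu's Lindelöf inequality [P1, Theorem 8.1], here for arbitrary operator coefficients. The remaining case $\|F(0)\|=1$ is trivial. Applied to $F/\|F\|_\infty$, inequality (1) also gives his maximum principle [P1, Theorem 1.5].

His Vitali theorem [P1, Theorem 2.1] is independent of the results above. His induction on the degree can be condensed as follows.

**Theorem D.** *Let $F_j$ be free holomorphic on $\mathfrak B_n$ with coefficients in $B(\mathcal E)$ and $\|F_j\|_\infty\le M$. Let $Y_k\in\mathfrak B_n$ be bounded below as operators $H^n\to H$, with $\|Y_k\|\to0$. If $\lim_jF_j(Y_k)$ exists in norm for each $k$, then $F_j$ converges to a free holomorphic function, uniformly on each ball $\|X\|\le r<1$.*

*Proof.* Write $F_j(X)=\sum_dX^{[d]}c_{j,d}$. Here $X^{[d]}$ is the row $(X_\alpha\otimes I)_{|\alpha|=d}$, and $c_{j,d}$ is the column $(I\otimes A_{j,\alpha})_{|\alpha|=d}$ of coefficients of $F_j$. We have
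$$X^{[d+e]}=X^{[d]}\operatorname{diag}(X^{[e]}).$$
Hence $\|X^{[d]}\|\le\|X\|^d$, and $X^{[d]}$ is bounded below, or isometric, whenever $X$ is.

Cauchy's estimate for $\lambda\mapsto F_j(\lambda V)$, with $V:H^n\to H$ any isometry, gives $\|c_{j,d}\|\le M$. It therefore suffices to show that $c_{j,d}$ converges in norm as $j\to\infty$, for each $d$.

Assume this for all degrees below $d$, and fix $Y=Y_k$. Then
$$F_j(Y)-\sum_{e<d}Y^{[e]}c_{j,e}=Y^{[d]}(c_{j,d}+R_j),\qquad \|R_j\|\le\frac{M\|Y\|}{1-\|Y\|}.$$
The left side converges and $Y^{[d]}$ is bounded below, so $c_{j,d}+R_j$ is a Cauchy sequence. Thus
$$\limsup_{i,j\to\infty}\|c_{i,d}-c_{j,d}\|\le\frac{2M\|Y_k\|}{1-\|Y_k\|}.$$
Let $k\to\infty$. ∎

We do not reprove the representation, factorization, Harnack, Borel–Carathéodory or metric results of [P1].

## References

- **[AF]** T. Ando and K. Fan, *Pick–Julia theorems for operators*, Math. Z. 168 (1979), 23–34.
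- **[AM]** J. Agler and J. E. McCarthy, *Global holomorphic functions in several noncommuting variables*, Canad. J. Math. 67 (2015), 241–285.
- **[B]** S. T. Belinschi, *A noncommutative version of the Julia–Wolff–Carathéodory theorem*, arXiv:1510.05377.
- **[BMV]** J. A. Ball, G. Marx and V. Vinnikov, *Interpolation and transfer-function realization for the noncommutative Schur–Agler class*, arXiv:1602.00762.
- **[BV]** S. T. Belinschi and V. Vinnikov, *Noncommutative hyperbolic metrics*, arXiv:1707.09762.
- **[F]** K. Fan, *Julia's lemma for operators*, Math. Ann. 239 (1979), 241–245.
- **[J]** M. T. Jury, *An improved Julia–Carathéodory theorem for Schur–Agler mappings of the unit ball*, arXiv:0707.3423.
- **[MP]** J. E. McCarthy and J. E. Pascoe, *A non-commutative Julia inequality*, arXiv:1606.09629.
- **[MS]** P. S. Muhly and B. Solel, *Absolute continuity, interpolation and the Lyapunov order*, arXiv:1107.0552.
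- **[P1]** G. Popescu, *Free holomorphic functions on the unit ball of $B(\mathcal H)^n$. II*, arXiv:0906.4334.
- **[P2]** G. Popescu, *Free holomorphic automorphisms of the unit ball of $B(\mathcal H)^n$*, arXiv:0810.0451.
- **[P3]** G. Popescu, *Composition operators on noncommutative Hardy spaces*, arXiv:1006.0162.
- **[R]** G.-C. Rota, *On models for linear operators*, Comm. Pure Appl. Math. 13 (1960), 469–472.
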